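# Relative monads for syntax and semantics beyond preorders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahrens proved that every 2–signature with classic inequations has an initial representation in relative monads from sets to preorders. We study which categories can take the place of preorders in this theorem.

For concrete categories in which quotients are stable under products, the answer is exact. Every 2–signature with countably many constructors has an initial representation if and only if the pure lambda calculus has one. This happens if and only if free algebras exist for one binary and one unary operation. We give the corresponding criterion for every cardinality, and show by examples that it is sharp.

The proof rests on an initiality theorem for monads relative to an arbitrary coproduct–preserving functor, which assumes neither cocontinuity nor local presentability. It applies to reductions valued in graphs, metric spaces, topological spaces and directed–complete partial orders.

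## 1. Introduction

A 2–signature $(S,A)$, in the sense of Ahrens (2016), consists of a binding signature $S$ and a set $A$ of inequations. Its representations are relative monads from sets to preorders, and the preorder models reduction. The main theorem of that work provides an initial representation whenever the inequations are *classic*, that is, have a product of derived tautological modules as codomain.

A preorder records only whether a reduction exists. One may also wish to record the reduction itself, a distance between terms, or limits of sequences of terms. We determine when the theorem survives such a change of category.

### 1.1. Summary

#### 1.1.1. Reduction rules in an arbitrary base

We replace preorders by a *base*: a complete and cocomplete category $\mathcal D$ with a factorization system $(\mathcal E,\mathcal M)$ satisfying the usual smallness conditions. We consider monads relative to any functor $J:\mathcal C\to\mathcal D$ that preserves binary coproducts. Inequations become *rules*, whose shape is a morphism in $\mathcal E$. As in Ahrens's theorem, the domain of a rule is arbitrary.

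For arities that preserve $\mathcal E$, we prove that the following are equivalent (Thm. 3.11):

- $(S,A)$ has an initial representation for every collection $A$ of classic rules;
- $S$ has an initial representation;
- the first–order many–sorted signature underlying $S$ has an initial algebra in every context.

The last two statements are equivalent for all arities. Ahrens's theorem is a special case (Rem. 3.14).

#### 1.1.2. The lambda calculus as a test

Return to arities given by lists of natural numbers, and let $\mathcal D$ be a *concrete* base (Def. 4.1). Our main result, Thm. 4.4, says in the countable case that the following are equivalent:

- every 2–signature with countably many arities, and any classic rules, has an initial representation in $\mathcal D$;
- the signature $\Lambda$ of the lambda calculus, with no rules, has one;
- $\mathcal D$ has free algebras for one binary and one unary operation.

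For signatures of infinite cardinality $\kappa$, the test is $\Lambda$ with $\kappa$ further unary constructors.

#### 1.1.3. Sharpness

One would like the theorem to hold in every concrete base. It does not: $\Lambda$ can lack an initial representation even when free magmas exist. One would then like $\Lambda$ to be a test for signatures of every size. This is false too: for each infinite $\theta$ there is a concrete base in which the theorem holds for $\theta$ arities and fails for $\theta^+$. Finally, the stability of $\mathcal E$ under products cannot be dropped. These statements form Thm. 5.1.

### 1.2. Related Work

**Purely syntactic results.** Initial semantics for binding signatures goes back to Fiore, Plotkin and Turi (1999). The formulation by modules over monads is due to Hirschowitz and Maggesi (2007), and relative monads to Altenkirch, Chapman and Uustalu (2010). Matthes and Uustalu (2004) obtain substitution on an initial algebra when a certain right Kan extension exists. Lamiaux and Ahrens (2025) unify these approaches under $\omega$–cocontinuity hypotheses, leaving reduction rules aside. These results give sufficient conditions; we need a converse as well.

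**Incorporating semantics.** The closest work is Ahrens (2016), extended to simple types in Ahrens (2019). We take from it the format of rules and the idea of building the initial model by comparison with all models.

Fiore and Hur (2009) construct free algebras for equational systems by transfinite iteration, under cocontinuity hypotheses. Ahrens, Hirschowitz, Lafont and Maggesi (2019) treat equations over sets whose domain preserves epimorphisms. The same authors (2020) replace preorders by graphs, and Hirschowitz, Hirschowitz and Lafont (2022) extend this to transition monads. T. Hirschowitz (2013) uses cartesian closed 2–categories.

The last three works each fix a particular structure of reductions. They also have features that we do not subsume, such as general modules of metavariables for proof–relevant rules. I know of no earlier characterization of the categories in which the theorem holds.

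**Free algebras.** The use of least subalgebras and solution sets is classical; see Mac Lane (1998) and Adámek and Trnková (1990). Goncharov and Schröder (2011) and Bowler, Goncharov, Levy and Schröder (2013) showed that tensors of monads need not exist. Thus a category monadic over sets can lack free algebras for a finite signature. Our counterexamples borrow their idea of using operations of unbounded arity, and locate the failure at a prescribed signature. Lem. 4.2 adapts Banach's (1935) proof of Sierpiński's (1935) theorem that countably many self–maps of an infinite set are composites of two. Lem. 3.10 uses a codensity monad (Kock 1966).

### 1.3. Synopsis

Section 2 fixes the categorical setting. Section 3 defines 2–signatures over a base and proves the general initiality theorem. Section 4 proves that the lambda calculus is a test, and Section 5 gives the counterexamples. Section 6 concludes.

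## 2. Relative Monads & Modules

We work in ZFC with a Grothendieck universe. A *set* is small, while a *collection* need not be.

### 2.1. Bases

**Definition 2.1 (Base).** A *base* is a locally small, complete and cocomplete category $\mathcal D$ with a factorization system $(\mathcal E,\mathcal M)$ such that:

- $\mathcal E$ consists of epimorphisms and $\mathcal M$ of monomorphisms;
- each object has, up to isomorphism, only a set of $\mathcal E$–quotients and a set of $\mathcal M$–subobjects.

From now on, *quotient* and *subobject* refer to $\mathcal E$ and $\mathcal M$. We use the following standard facts (Freyd and Kelly 1972). The class $\mathcal M$ contains all equalizers, hence all split monomorphisms, and is stable under composition, products, pullbacks and intersections. The class $\mathcal E$ has the dual properties. For $e\in\mathcal E$ and $n\in\mathcal M$, orthogonality gives:

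- **(O1)** if $g\circ e$ factors through $n$, then so does $g$;
- **(O2)** if $n\circ g$ extends along $e$, then so does $g$.

**Example 2.2.** Every locally presentable category is a base, with $\mathcal E$ the epimorphisms. Preorders, posets, topological spaces, compact Hausdorff spaces and extended metric spaces are bases with $\mathcal E$ the surjective morphisms. Directed–complete partial orders (dcpos) form a base with $\mathcal E$ the continuous maps whose image generates the codomain under directed suprema.

**Definition 2.3 (Points and $\Delta$).** Given an object $G$ of $\mathcal D$, let $\operatorname{pt}D:=\mathcal D(G,D)$ be the set of *points* of $D$. The functor $\operatorname{pt}$ has a left adjoint $\Delta:\mathsf{Set}\to\mathcal D$, which sends $X$ to the copower $X\cdot G$.

For preorders and $G=1$, this is the functor $\Delta$ used by Ahrens.

### 2.2. Derived Modules

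Fix a base $\mathcal D$, a locally small category $\mathcal C$ with chosen finite coproducts, and a functor $J:\mathcal C\to\mathcal D$ preserving binary coproducts. Objects of $\mathcal C$ are called *contexts*.

**Definition 2.4 (Relative Monad, Module).** A *monad* $R$ on $J$ consists of objects $RX$, morphisms $\eta_X:JX\to RX$, and a morphism $\sigma(f):RX\to RY$ for each $f:JX\to RY$, such that
$$\sigma(f)\,\eta=f,\qquad \sigma(\eta)=\mathrm{id},\qquad \sigma(g)\,\sigma(f)=\sigma(\sigma(g)f).$$
A *morphism* $p:R\to Q$ is a family $p_X:RX\to QX$ with $p\,\eta=\eta$ and $p\,\sigma(f)=\sigma(pf)\,p$.

An *$R$–module* $M$ with values in some category consists of objects $MX$ and morphisms $\varsigma(f):MX\to MY$ with $\varsigma(\eta)=\mathrm{id}$ and $\varsigma(g)\varsigma(f)=\varsigma(\sigma(g)f)$. Morphisms of modules are families commuting with $\varsigma$.

For $r:X\to Y$ in $\mathcal C$, we write $R(r):=\sigma(\eta\circ Jr)$ for the renaming along $r$.

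**Definition 2.5 (Derived Module).** For a context $c$ and $f:JX\to RY$, define the *shift*
$$f^c:=[\,R(\mathrm{inl})\circ f,\ \eta\circ J(\mathrm{inr})\,]:J(X+c)\to R(Y+c).$$
Then $X\mapsto R(X+c)$ is a module, with $\varsigma(f)=\sigma(f^c)$.

We have $(\eta\circ Jr)^c=\eta\circ J(r+c)$, and $(pf)^c=p\circ f^c$ for every morphism of monads $p$.

## 3. 2–Signatures and their Representations

### 3.1. Arities, 1–Signatures and their Representations

**Definition 3.1 (Arity, 1–Signature).** An *arity* $s$ is a set–indexed family of contexts $(c_i)_{i\in I_s}$ together with a functor $F_s:\mathcal D^{I_s}\to\mathcal D$. A *1–signature* is a set–indexed family of arities.

When $J=\Delta$, the *list arity* $[n_1,\dots,n_k]$ has $c_i$ a set with $n_i$ elements and $F_s$ the product. The signature $\Lambda$ consists of $\mathrm{app}=[0,0]$ and $\mathrm{abs}=[1]$.

For a 1–signature $S$, put $I:=\coprod_s I_s$ and $F:=\coprod_sF_s:\mathcal D^I\to\mathcal D$. Let $I^*$ be the set of words over $I$, with empty word $\varepsilon$. Define
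$$X^\varepsilon:=X,\qquad X^{wi}:=X^w+c_i,\qquad f^\varepsilon:=f,\qquad f^{wi}:=(f^w)^{c_i}.$$

**Definition 3.2 (Representation).** A *representation* of $S$ is a monad $R$ on $J$ with a morphism of modules $\mathrm{op}_X:F\big((R(X^i))_i\big)\to RX$. Explicitly,
$$\sigma(f)\circ\mathrm{op}_X=\mathrm{op}_Y\circ F\big((\sigma(f^i))_i\big)\qquad\text{for all } f:JX\to RY. \tag{1}$$
A *morphism of representations* is a morphism of monads commuting with $\mathrm{op}$.

We write $\mathrm{op}^s$ for the component of $\mathrm{op}$ at the arity $s$. Set–indexed products of representations exist and are computed contextwise.

### 3.2. Rules over 1–Signatures

An *$S$–module* $U$ assigns to each representation $R$ an $R$–module $U^R$. It also assigns, functorially, to each $p:R\to Q$ a morphism of $R$–modules $U(p):U^R\to U^Q$, where $R$ acts on $U^Q$ through $p$. A *half–equation* is a family of module morphisms natural in $R$.

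We write $\Theta$ for the $S$–module $R\mapsto R$. A $\mathcal D$–valued $S$–module $V$ is *classic* if $V^R_X=\prod_{l=1}^kR(X+d_l)$ for some contexts $d_1,\dots,d_k$.

**Definition 3.3 (Classic Rule, 2–Signature).** A *classic rule* consists of:

- a morphism $j:K\to L$ in $\mathcal E$, called its *shape*;
- an arbitrary set–valued $S$–module $U$ and a classic $S$–module $V$;
- a half–equation $\alpha:U\to\mathcal D(K,V)$.

A representation $R$ *satisfies* the rule if $\alpha^R_X(u):K\to V^R_X$ extends along $j$ for all $X$ and all $u\in U^R_X$.

A *2–signature* $(S,A)$ is a 1–signature with a collection of classic rules. Its *representations*, or *models*, are the representations of $S$ satisfying all rules of $A$. They form a full subcategory.

**Example 3.4.** Let $J=\Delta$ and $K=\Delta\{0,1\}$, so that $\alpha$ is a pair of half–equations into $\operatorname{pt}V$.

- For preorders and $L=\{0\le1\}$, we obtain exactly Ahrens's classic inequations.
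- In any base, $L=\Delta1$ gives equations.
- For metric spaces, taking for $L$ two points at distance $r$ gives the rule that the two sides are at distance at most $r$.

In each case the pair $(t,u)\mapsto\big(\mathrm{app}(\mathrm{abs}\,t,u),\ t[*:=u]\big)$ defines a beta rule over $\Lambda$. Premises can be imposed by cutting down $U$, provided they are stable under substitution and under morphisms.

**Lemma 3.5.** *Products of models are models. A representation $R$ is a model if, for every finite set of contexts, there is a morphism from $R$ to a model whose components at those contexts lie in $\mathcal M$.*

*Proof.* For $p:R\to Q$, naturality gives $V(p)\circ\alpha^R_X(u)=\alpha^Q_X(U(p)u)$. If $Q$ is a model, this morphism extends along $j$.

For a product, apply this to the projections and use that $V$ preserves products. For the second claim, choose $p$ with components in $\mathcal M$ at the contexts $X+d_l$. Then $V(p)_X\in\mathcal M$, and (O2) applies. ∎

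### 3.3. Initiality for 2–Signatures

Forgetting substitution, a representation becomes a first–order structure with one sort for each word.

**Definition 3.6 (Algebra in a Context).** An *$S$–algebra in context $X$* is a family $P=(P_w)_{w\in I^*}$ of objects with morphisms
$$v_w:J(X^w)\to P_w,\qquad a_w:F\big((P_{wi})_i\big)\to P_w.$$
Morphisms of algebras commute with the $v_w$ and the $a_w$. A representation $R$ gives the algebra $R[X]:=(R(X^w))_w$, with structure $\eta$ and $\mathrm{op}$.

A *subalgebra* is a family of subobjects to which the structure restricts. An algebra is *minimal* if it has no proper subalgebra.

Intersections, preimages and equalizers give subalgebras. Hence every algebra has a least subalgebra, which is minimal. Moreover, there is at most one morphism from a minimal algebra to a given algebra, and it factors through the least subalgebra of the target.

**Lemma 3.7.** *Every representation $R$ has a subrepresentation $R^\circ$ such that, for every $X$, the algebra $R^\circ[X]$ is the least subalgebra of $R[X]$. If $R$ is a model, so is $R^\circ$.*

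*Proof.* Let $(N_{X,w})_w$ be the least subalgebra of $R[X]$, and put $R^\circ X:=N_{X,\varepsilon}$.

*— Independence of the initial context:*

For fixed $w$, the family $(N_{X,ww'})_{w'}$ is a subalgebra of $R[X^w]$. Hence $R^\circ(X^w)\le N_{X,w}$.

Applied to the context $X^w$ and the word $i$, this gives $R^\circ(X^{wi})\le N_{X^w,i}$. Therefore $\mathrm{op}$ maps $F((R^\circ(X^{wi}))_i)$ into $R^\circ(X^w)$. So $(R^\circ(X^w))_w$ is a subalgebra of $R[X]$, and $R^\circ(X^w)=N_{X,w}$.

*— Closure under substitution:*

Let $f:JX\to RY$. By (1), the morphisms $\sigma(f^w):R(X^w)\to R(Y^w)$ commute with the operations, and $\sigma(f^w)\eta=f^w$. Suppose that every $f^w$ factors through $R^\circ(Y^w)$. Then the preimages of the $R^\circ(Y^w)$ form a subalgebra of $R[X]$, so $\sigma(f)$ maps $R^\circ X$ into $R^\circ Y$.

This supposition holds for $f=\eta\circ Jr$, so $R^\circ$ is closed under renaming. By Def. 2.5 and induction on $w$, it then holds for every $f$ that factors through $R^\circ Y$.

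The axioms of a representation pass to $R^\circ$ because the inclusions are monic. The last claim follows from Lem. 3.5. ∎

**Definition 3.8.** The 1–signature $S$ is *bounded* if, for each $X$, the objects $R^\circ X$ form a set up to isomorphism as $R$ ranges over the representations of $S$.

A model $R$ of $(S,A)$ is *$X$–universal* if for every model $Q$ there is a morphism of algebras $R^\circ[X]\to Q[X]$.

An initial model can be assembled one context at a time.

**Proposition 3.9.** *A 2–signature has an initial representation if and only if it has an $X$–universal model for every context $X$.*

*Proof.* An initial model is $X$–universal for every $X$. Conversely, choose $X$–universal models $R_X$. Put $W_X:=R_X^\circ[X]$ and $\Sigma_AX:=(W_X)_\varepsilon$.

For a model $Q$, let $\tau^Q_X:\Sigma_AX\to QX$ be the component at $\varepsilon$ of the unique morphism $W_X\to Q[X]$. By uniqueness,
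$$p_X\circ\tau^Q_X=\tau^{Q'}_X\qquad\text{for every morphism of models } p:Q\to Q'. \tag{2}$$

*— Exact models:*

Call $Q$ *exact at $X$* if $W_X\to Q[X]$ is invertible. Given a set $\mathcal X$ of contexts and models $Q_1,Q_2$, consider the model
$$Q:=\Big(Q_1\times Q_2\times\prod_{X\in\mathcal X}R_X\Big)^\circ.$$
It maps to $Q_1$ and to $Q_2$. For $X\in\mathcal X$, the minimal algebras $Q[X]$ and $W_X$ map to each other, so these maps are mutually inverse. Thus $Q$ is exact at every $X\in\mathcal X$.

*— The structure of $\Sigma_A$:*

We define $\eta$, $\sigma$ and $\mathrm{op}$ on $\Sigma_A$ so that, for every model $Q$,
$$\tau^Q\eta=\eta,\qquad \tau^Q\sigma(f)=\sigma(\tau^Qf)\,\tau^Q,\qquad \tau^Q\mathrm{op}=\mathrm{op}\circ F\big((\tau^Q_{X^i})_i\big). \tag{3}$$
Each morphism to be defined has some codomain $\Sigma_AY$. Choose $Q_1$ exact at $Y$, and define the morphism by its equation for $Q_1$.

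Given any model $Q_2$, take $Q$ exact at $Y$ and mapping to both $Q_1$ and $Q_2$. By (2), the morphism $Q\to Q_1$ is invertible at $Y$, so the equation holds for $Q$. Composing with $Q\to Q_2$ gives it for $Q_2$.

From (3) we get $\tau^Q\circ f^i=(\tau^Qf)^i$. Each axiom of a representation is an equation between morphisms into some $\Sigma_AY$. By (3), it holds after composition with $\tau^Q_Y$, and this morphism is invertible when $Q$ is exact at $Y$. So $\Sigma_A$ is a representation, and each $\tau^Q$ is a morphism of representations.

*— Initiality of $\Sigma_A$:*

By Lem. 3.5, applied to exact models, $\Sigma_A$ satisfies $A$. Given $X$, take $Q$ exact at all the contexts $X^w$. Then $\Sigma_A[X]\cong Q[X]\cong W_X$ is minimal. Hence any two morphisms from $\Sigma_A$ to the same model agree at $X$. ∎

The next lemma lets us pass from algebras back to representations.

**Lemma 3.10.** *For every $S$–algebra $P$ in context $X$, there are a representation $R$ and a morphism of algebras $R[X]\to P$.*

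*Proof.* Let $\mathcal W$ be the small category whose objects are words, and whose morphisms $w\to w'$ are the morphisms $X^w\to X^{w'}$ of $\mathcal C$.

*— Adding renamings:*

Let $B_w$ be the product of the objects $P_{w'}$ over all arrows $r:w\to w'$ of $\mathcal W$, with projections $q_r$. It is a functor on $\mathcal W$ by $q_r\circ B(t)=q_{rt}$. Define an algebra structure $(\hat v,b)$ on $B$ by
$$q_r\circ\hat v_w=v_{w'}\circ Jr,\qquad q_r\circ b_w=a_{w'}\circ F\big((q_{r+c_i})_i\big).$$
The projections $q_{\mathrm{id}}$ form a morphism of algebras $B\to P$. Composing with each $q_r$ shows that, for $t:w\to w'$,
$$B(t)\,\hat v_w=\hat v_{w'}\circ Jt,\qquad B(t)\,b_w=b_{w'}\circ F\big((B(t+c_i))_i\big). \tag{4}$$

*— Adding substitution:*

For a context $Y$, let $RY$ be the limit of $(w,\rho)\mapsto B_w$ over the comma category of all $\rho:JY\to B_w$. Its projections $\pi_\rho$ satisfy $B(t)\pi_\rho=\pi_{B(t)\rho}$. Put
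$$\rho^i:=[\,B(\mathrm{inl})\rho,\ \hat v_{wi}\circ J(\mathrm{inr})\,]:J(Y^i)\to B_{wi},$$
and define
$$\pi_\rho\,\eta=\rho,\qquad \pi_\rho\,\sigma(f)=\pi_{\pi_\rho f},\qquad \pi_\rho\,\mathrm{op}=b_w\circ F\big((\pi_{\rho^i})_i\big).$$
The first two families are cones. So is the third, by (4) and the resulting identity $B(t+c_i)\rho^i=(B(t)\rho)^i$. The monad laws follow by composing with $\pi_\rho$. Also $\pi_\rho R(r)=\pi_{\rho\circ Jr}$.

For $f:JZ\to RY$ we have $\pi_{\rho^i}\circ f^i=(\pi_\rho f)^i$. Indeed, on $JZ$ both sides equal $B(\mathrm{inl})\pi_\rho f$, and on $Jc_i$ both equal $\hat v_{wi}\circ J(\mathrm{inr})$. Consequently both sides of (1), composed with $\pi_\rho$, equal $b_w\circ F((\pi_{(\pi_\rho f)^i})_i)$. So $R$ is a representation.

Finally, (4) gives $(\hat v_w)^i=\hat v_{wi}$. Hence the projections $\pi_{\hat v_w}:R(X^w)\to B_w$ form a morphism of algebras $R[X]\to B$. ∎

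**Theorem 3.11.** *For a 1–signature $S$, consider the following statements.*

1. *$S$ is bounded.*
2. *$(S,A)$ has an initial representation for every collection $A$ of classic rules.*
3. *$S$ has an initial representation.*
4. *For every context $X$ there is an initial $S$–algebra in context $X$.*

*Then* (1) ⇒ (2) ⇒ (3) ⇔ (4). *If every $F_s$ sends families of morphisms in $\mathcal E$ to $\mathcal E$, all four statements are equivalent.*

*Proof.*

*— From 1 to 2 and 3:*

The components of $Q^\circ[X]$ are the objects $Q^\circ(X^w)$. By boundedness and local smallness, the algebras $Q^\circ[X]$ form a set up to isomorphism. Choose a set of models representing all the classes that arise from models. Their product is $X$–universal, so Prop. 3.9 applies. Statement 3 is the case $A=\emptyset$.

*— From 3 to 4:*

Let $\Sigma$ be initial. The inclusion $\Sigma^\circ\to\Sigma$ has a section, so it is invertible and $\Sigma[X]$ is minimal. By Lem. 3.10, $\Sigma[X]$ maps to every algebra in context $X$. It is therefore initial.

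*— From 4 to 3:*

Apply Lem. 3.10 to the initial algebra in context $X$. The resulting representation is $X$–universal for $A=\emptyset$, and Prop. 3.9 applies.

*— From 4 to 1, when $\mathcal E$ is preserved:*

The functor $F$ preserves $\mathcal E$, since $\mathcal E$ is stable under coproducts. By (O1), the componentwise image of a morphism of algebras is then a subalgebra. So each component of a minimal algebra is a quotient of the corresponding component of the initial algebra. There is only a set of such quotients. ∎

**Corollary 3.12.** *Every 2–signature $(S,A)$ has an initial representation in each of the following cases.*

1. *$\mathcal D$ is locally presentable and the functors $F_s$ are accessible.*
2. *$J=\Delta$, the arities are lists, $\mathcal E$ is stable under finite products, and the comparison morphisms $\Delta(\prod_lX_l)\to\prod_l\Delta X_l$ for finite products lie in $\mathcal E$.*

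*Proof.* We show that the minimal algebras in context $X$ form a set up to isomorphism, so that $S$ is bounded.

In case 1, the algebras are those of an accessible endofunctor of $\mathcal D^{I^*}$. They form a locally presentable category, and such a category is cowellpowered (Adámek and Rosický 1994, 2.75 and 1.58). The morphism from the initial algebra to a minimal one is epic, since parallel morphisms out of a minimal algebra coincide.

In case 2, let $T_w$ be the set of terms over $S$ in context $X^w$, and let $P$ be a minimal algebra. Evaluation gives morphisms $\Delta T_w\to P_w$; call their images $N_w$. For an arity $s$, the composite
$$\Delta\Big(\prod_{i\in I_s}T_{wi}\Big)\to\prod_{i\in I_s}\Delta T_{wi}\to\prod_{i\in I_s}N_{wi}$$
lies in $\mathcal E$. Followed by the operation $s$, it factors through $N_w$. By (O1), $N$ is a subalgebra. Hence $P_w$ is a quotient of $\Delta T_w$. ∎

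**Example 3.13.** Case 2 covers, with $G=1$, preorders, posets, extended metric spaces, topological spaces, compact Hausdorff spaces and dcpos. The last three categories are not locally presentable. The initial model need not have a rank: over compact Hausdorff spaces, the empty signature already yields $X\mapsto\beta X$, the space of ultrafilters.

### 3.4. Some Remarks

**Remark 3.14 (about preorders).** For preorders and inequations, Cor. 3.12 is Ahrens's theorem, including the description of the terms. Evaluation of terms in $\Sigma_A$ is surjective by the proof of case 2. It is injective because the terms with the chaotic preorder form a model.

**Remark 3.15 (about other contexts).** Case 1 covers finite contexts, and monads on preorders (take $J=\mathrm{Id}$). It covers syntax over a fixed set of types, by taking families of sets and of preorders. For $\mathcal C=\mathcal D=\mathsf{Set}$, it gives initial models for equations with no condition on their domain.

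**Remark 3.16 (about graphs).** Let $\mathcal D$ be the category of directed multigraphs, $G$ a vertex and $L$ an edge. The arity with contexts $1,\emptyset$ and functor $(D,D')\mapsto(\operatorname{pt}D\times\operatorname{pt}D')\cdot L$ provides an edge for each pair $(t,u)$. Two equations make its endpoints $\mathrm{app}(\mathrm{abs}\,t,u)$ and $t[*:=u]$. The functor is accessible, so case 1 gives an initial model with proof–relevant beta steps.

## 4. The Lambda Calculus as a Test

From now on $\mathcal C=\mathsf{Set}$, $J=\Delta$, and all arities are lists.

**Definition 4.1 (Concrete Base).** A base with a chosen object $G$ is *concrete* if every counit $\Delta\operatorname{pt}D\to D$ lies in $\mathcal E$, and $\mathcal E$ is stable under binary products.

The bases of Ex. 3.13 are concrete. So is every category monadic over sets, with $\mathcal E$ the surjections and $G$ free on one generator. In a concrete base, $G\to1$ lies in $\mathcal E$, and an object without points is a quotient of the initial object.

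For a cardinal $\kappa$, let $\Lambda_\kappa$ be $\Lambda$ with $\kappa$ further arities $[0]$; thus $\Lambda_0=\Lambda$. A *$\kappa$–algebra* is an object of $\mathcal D$ with one binary and $1+\kappa$ unary operations.

An object $C$ with finitary operations is *generated by $X$*, through a given map $X\to\operatorname{pt}C$, if no proper subobject closed under the operations contains these points.

### 4.1. Two Operations Suffice

**Lemma 4.2.** *Let $B\cong B^{\mathbb N}$, and let $q_n:B\times B\to B$ be given for $n\in\mathbb N$. There are $m:B\times B\to B$ and $u:B\to B$ such that every $q_n$ is a term in $m$ and $u$.*

*Proof.* Use the isomorphism to write generalized elements of $B$ as sequences $x=\langle x_0,x_1,\dots\rangle$ of generalized elements of $B$. Put $h(x):=x_0$ and $u(x):=\langle x_1,x_2,\dots\rangle$. Define $m$ by prescribing its first entry and its tail:
$$h(m(x,y))=\langle q_0(x,y),q_1(x,y),\dots\rangle,\qquad u(m(x,y))=h(x).$$
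Then $h(x)=u(m(x,x))$ is a term, and $q_n(x,y)=h\big(u^n(h(m(x,y)))\big)$. ∎

**Lemma 4.3.** *In a concrete base, let $C$ carry at most $\kappa+\aleph_0$ finitary operations and be generated by a nonempty set $X$. Then $C$ is a subobject of a $\kappa$–algebra generated by $X$.*

*Proof.* Extend the operations coordinatewise to $B:=C^{\mathbb N}$. The diagonal $\delta:C\to B$ is a homomorphism and lies in $\mathcal M$. We have $B\cong B^{\mathbb N}$, and we choose an isomorphism $\pi:B\times B\to B$.

Every operation $g$ of positive arity on $B$ is a unary operation $h_g$ applied to an iterate of $\pi$. For a constant $g:1\to B$, let $h_g$ be the composite $B\to1\to B$.

Make $B$ a $\kappa$–algebra as follows, filling unused unary slots with identities. If $\kappa$ is infinite, use $\pi$ and the $h_g$. If $\kappa$ is finite, use the operations $m$ and $u$ that Lem. 4.2 gives for $\pi$ and the $h_g\circ\mathrm{pr}_1$.

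Let $N$ be the least subalgebra of $B$ containing the points $\delta x$, for $x\in X$. It is closed under $\pi$ and all $h_g$, hence under all $g$ of positive arity. For a constant $g$, it contains the point $h_g(\delta x)$, which is $G\to1\xrightarrow{g}B$. By (O1), it contains $g$. Therefore $\delta^{-1}N=C$, and $C$ is a subobject of $N$. ∎

### 4.2. The Criterion

**Theorem 4.4.** *For a concrete base $\mathcal D$ and a cardinal $\kappa$, the following are equivalent.*

- (a) *Every 2–signature with at most $\kappa+\aleph_0$ arities has an initial representation.*
- (b) *The 1–signature $\Lambda_\kappa$ has an initial representation.*
- (c) *There is a free $\kappa$–algebra on every object of $\mathcal D$.*
- (d) *For every set $X$, the $\kappa$–algebras generated by $X$ form a set up to isomorphism.*

*Proof.* Clearly (a) implies (b). By local smallness, to prove (d) it suffices to bound the underlying objects.

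*— From (b) to (d):*

Let $C$ be a $\kappa$–algebra generated by $X$. If $C$ has no points, it is a quotient of the initial object. Otherwise we may suppose $X$ nonempty, replacing an empty $X$ by a singleton. Fix $x_0\in X$.

Make the constant family $P_w:=C$ a $\Lambda_\kappa$–algebra in context $X$. Interpret $\mathrm{app}$ by the binary operation, and the other arities by the unary ones. Let $v_w$ send $X$ to the generators, and all other variables to the generator $x_0$.

Let $N$ be the least subalgebra of $P$. For each $i\in I$, the family $(N_{iw})_w$ is again a subalgebra: the operations of $P$ do not depend on $w$, and all $v_w$ pick out the same points. Thus $N_\varepsilon\le N_i$ for all $i$. It follows that $N_\varepsilon$ is closed under the operations of $C$, so $N_\varepsilon=C$.

List arities preserve $\mathcal E$. By Thm. 3.11 and its proof, $N_\varepsilon$ is a quotient of the component at $\varepsilon$ of the initial $\Lambda_\kappa$–algebra in context $X$. This proves (d).

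*— Equivalence of (c) and (d):*

Images of homomorphisms are subalgebras, by (O1) and stability under products. So under (c), an algebra generated by $X$ is a quotient of the free algebra on $\Delta X$.

Conversely, assume (d) and fix an object $D$. A morphism from $D$ to a $\kappa$–algebra factors through a least subalgebra. That subalgebra is generated by $\operatorname{pt}D$, since the counit lies in $\mathcal E$. These subalgebras, with their morphisms from $D$, form a set up to isomorphism. The least subalgebra of their product through which $D$ factors is free on $D$.

*— From (d) to (a):*

By Thm. 3.11 it suffices to show that a 1–signature $S$ with at most $\kappa+\aleph_0$ arities is bounded. Let $R$ be a representation with $R=R^\circ$.

Suppose first that $X$ is infinite. Choose bijections $b_i:X+c_i\to X$, and define $b_w:X^w\to X$ by $b_\varepsilon=\mathrm{id}$ and $b_{wi}=b_i\circ(b_w+c_i)$. Each arity $s$ gives a finitary operation on $RX$:
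$$g_s:=\mathrm{op}^s_X\circ\prod_{i\in I_s}R(b_i^{-1}).$$
Equation (1), applied to the renaming $b_w$, gives
$$R(b_w)\circ\mathrm{op}^s_{X^w}=g_s\circ\prod_{i\in I_s}R(b_{wi}).$$
Suppose a subobject of $RX$ contains the variables and is closed under the $g_s$. Then its preimages under the $R(b_w)$ form a subalgebra of $R[X]$, so it is all of $RX$. Thus $RX$ is generated by $X$. By Lem. 4.3 and (d), the objects $RX$ form a set up to isomorphism.

Now let $X$ be finite. If $RX$ has no points, it is a quotient of the initial object. If it has a point $t$, substituting $t$ for all the new variables is a retraction of $R(\mathrm{inl}):RX\to R(X+\mathbb N)$. So $RX$ is a subobject of $R(X+\mathbb N)$, and the infinite case applies. ∎

In particular, Ahrens's theorem holds in full over a concrete base exactly when that base has free $\kappa$–algebras for all $\kappa$.

## 5. Sharpness of the Criterion

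**Theorem 5.1.**

1. *There is a concrete base with free magmas on all objects, in which $\Lambda$ has no initial representation.*
2. *For every infinite cardinal $\theta$, there is a concrete base in which every 2–signature with at most $\theta$ arities has an initial representation, while $\Lambda_{\theta^+}$ has none.*
3. *There is a base with an object $G$, all counits lying in $\mathcal E$, in which $\Lambda$ has an initial representation but $\Lambda$ with one classic rule has none.*

Part 1 shows that the unary operation in Thm. 4.4(c) is needed, and part 2 that the bound on the number of arities is exact. Part 3 shows that the hypotheses on preservation of $\mathcal E$ in Thms. 3.11 and 4.4 cannot be omitted.

### 5.1. Sets with Null Subsets

Fix an infinite cardinal $\theta$. The letter $\mu$ ranges over the regular cardinals greater than $\theta$.

**Definition 5.2.** A *structure* is a set $D$ with an element $\bot$ and, for each $\mu$, a map $f_\mu$ from the subsets of $D$ of cardinality at most $\mu$ to $D$. A *morphism* $h$ preserves $\bot$ and satisfies $h(f_\mu T)=f_\mu(h[T])$.

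An element is *primitive* if it is neither $\bot$ nor a value of any $f_\mu$. A subset $T$ of cardinality at most $\mu$ is *$\mu$–thin* if it has fewer than $\mu$ primitive elements, and *$\mu$–null* if $f_\mu T=\bot$. Consider the following conditions, for each $\mu$.

- **(N0)** The empty set is null, subsets of null sets are null, and the union of a null set and a thin set is null.
- **(N1)** If $T_n\cup T_l$ is null for all $n,l\in\mathbb N$, then $\bigcup_nT_n$ is null.
- **(N2)** A union of at most $\theta$ null sets is null.

Let $\mathcal P$ be the category of structures satisfying (N0) and (N1), for $\theta=\aleph_0$. Let $\mathcal Q_\theta$ be the category of those satisfying (N0) and (N2).

Under (N0), $f_\mu$ is constant for $\mu>|D|$, so a given set carries only a set of such structures. Morphisms preserve non–primitive elements, thin sets and null sets.

In a product, with $f_\mu$ defined coordinatewise, a set is null exactly when all its projections are. It follows that both categories are closed under products and substructures, and hence are complete.

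**Lemma 5.3.** *Let $D$ be an object of $\mathcal Q_\theta$ with at most $\theta$ finitary operations, or an object of $\mathcal P$ with at most one operation, which is binary. The operations are assumed to be morphisms. Every $X\subseteq D$ lies in a substructure that is closed under the operations and has cardinality at most $2^\lambda$, where $\lambda=|X|+\theta^+$.*

*Proof.* Let $Y$ be the closure of $X\cup\{\bot\}$ under the operations and the $f_\mu$ with $\mu\le\lambda$. Then $|Y|\le2^\lambda$. It suffices to show that, for $\mu>\lambda$, every $T\subseteq Y$ with $|T|\le\mu$ is null.

Let $Z$ consist of $X$ and the non–primitive elements of $D$. Its subsets of cardinality at most $\mu$ are thin. Every element of $Y$ has the form $t(z_1,\dots,z_n)$, where $t$ is a term without repeated variables and $z_l\in Z$. Call a set of cardinality at most $\mu$ *$t$–shaped* if all its elements have this form for the given $t$.

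A $t$–shaped set is the image, under the morphism $t:D^n\to D$, of a set with thin projections. So it is null. Up to renaming there are at most $\theta$ terms, so $T$ is a union of at most $\theta$ shaped sets. In $\mathcal Q_\theta$, condition (N2) finishes the proof.

In $\mathcal P$, by (N1), it suffices to show that the union of a $t$–shaped set and a $t'$–shaped set is null. We use induction on $t$. If $t$ or $t'$ is a variable, one of the sets is thin and (N0) applies. Otherwise $t=m(t_1,t_2)$ and $t'=m(t_1',t_2')$. The union is then $m[E]$ for a set $E\subseteq D\times D$ with $|E|\le\mu$, whose $l$–th projection is the union of a $t_l$–shaped set and a $t_l'$–shaped set. By induction $E$ is null, hence so is $m[E]$. ∎

With no operations, the lemma bounds the size of generated substructures. By the adjoint functor theorem, both categories have colimits and free objects on sets. Images of morphisms are substructures. Thus $\mathcal P$ and $\mathcal Q_\theta$ are concrete bases, with $\mathcal E$ the surjections, $\mathcal M$ the injections, and $G$ free on one generator.

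**Lemma 5.4.** *Let $D$ be the coproduct of a nonempty family $(D_k)_{k\in K}$ in $\mathcal P$ or in $\mathcal Q_\theta$.*

1. *The primitive elements of the $D_k$ give pairwise distinct primitive elements of $D$.*
2. *Let $\lambda>\theta$. Suppose that at least two summands (in $\mathcal P$), or at least $\theta^+$ summands (in $\mathcal Q_\theta$), each have at least $\lambda$ primitive elements. Then $|D|>\lambda$.*

*Proof.* We map $D$ to a structure in which these elements can be told apart.

*— The test structure:*

Let $W$ be the disjoint union of the $D_k$, with the elements $\bot$ identified. Let $C:=W\sqcup\mathrm{Pow}(W)$. Let $Z\subseteq C$ be the complement of the set of primitive elements of the $D_k$.

Call $T\subseteq C$, with $|T|\le\mu$, *$\mu$–negligible* if:

- (i) $T\cap D_k$ is null in $D_k$ for every $k$;
- (ii) $T\setminus(Z\cup\bigcup_{k\in K_0}D_k)$ has cardinality less than $\mu$, for some $K_0\subseteq K$ with at most one element (in $\mathcal P$) or at most $\theta$ elements (in $\mathcal Q_\theta$).

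If $T$ lies in some $D_k$, compute $f_\mu T$ there. Otherwise let $f_\mu T$ be $\bot$ if $T$ is negligible, and the element $T\cap W$ of $\mathrm{Pow}(W)$ if it is not. Then the null sets of $C$ are exactly the negligible ones. All elements outside $Z$ are primitive in $C$.

*— The conditions hold in $C$:*

A thin set has fewer than $\mu$ elements outside $Z$, and its traces on the $D_k$ are thin. This gives (N0). In the case of $\mathcal Q_\theta$, condition (N2) follows from (N2) in the summands and the regularity of $\mu>\theta$.

In the case of $\mathcal P$, let all $T_n\cup T_l$ be negligible. Their union satisfies (i), by (N1) in the summands. If each $T_n\setminus Z$ has cardinality less than $\mu$, then so does the union of these sets, and (ii) holds. Otherwise some $T_n$ has $\mu$ elements in some $D_k\setminus Z$. Condition (ii) for $T_n\cup T_l$ then forces $K_0=\{k\}$ for every $l$. Hence (ii) holds for the union, with $K_0=\{k\}$.

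*— Counting:*

The inclusions $D_k\to C$ induce a morphism $D\to C$, whose image is a substructure containing $W$. Since morphisms preserve non–primitive elements, part 1 follows.

For part 2, take $\mu:=\max(\operatorname{cf}\lambda,\theta^+)$. Then $\mu\le\lambda$, and $\lambda^\mu>\lambda$ by König's theorem. Select two, respectively $\theta^+$, of the given summands. Consider the sets $T$ made of exactly $\mu$ primitive elements from each selected summand.

There are at least $\lambda^\mu$ such sets, each of cardinality $\mu$. None satisfies (ii), and none lies in a single $D_k$. So the values $f_\mu T$ are pairwise distinct elements of the image of $D$. ∎

### 5.2. Proof of Theorem 5.1

*— The positive claims in parts 1 and 2:*

By Lem. 5.3, $\mathcal Q_\theta$ satisfies Thm. 4.4(d) for $\kappa=\theta$. In $\mathcal P$, the lemma bounds the magmas generated by a given set. The argument from (d) to (c) in Thm. 4.4 then yields free magmas.

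*— The negative claims in parts 1 and 2:*

Take $\kappa=0$ in $\mathcal P$, and $\kappa=\theta^+$ in $\mathcal Q_\theta$. If $\Lambda_\kappa$ had an initial representation, Thm. 4.4 would give a free $\kappa$–algebra $M$ on $\Delta X$, where $|X|=\theta^+$. The structure map of an initial algebra for an endofunctor is invertible (Lambek 1968), so
$$M\cong\Delta X+(M\times M)+(1+\kappa)\cdot M.$$
The generators of $\Delta X$ are distinct and primitive. To see this, map them to the structure $X\sqcup\{\bot\}$ in which every $f_\mu$ is constantly $\bot$. By Lem. 5.4(1), the cardinal $\lambda:=|M|$ exceeds $\theta$, and $M$ has a primitive element $x$.

The $\lambda$ elements of $\{x\}\times M$ are primitive in $M\times M$. By Lem. 5.4(1) again, $M$ has $\lambda$ primitive elements. So the summand $M\times M$ and all $1+\kappa$ copies of $M$ have $\lambda$ primitive elements. Lem. 5.4(2) now gives $|M|>\lambda$, a contradiction.

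*— Part 3:*

Let $\mathcal P'$ be the category of pairs $(Y,D)$, where $Y$ is a set and $D\subseteq Y$ carries a structure in $\mathcal P$. Morphisms are maps $Y\to Y'$ that restrict to morphisms $D\to D'$. Limits are computed in each component.

Let $\mathcal M$ consist of the injective $h$ with $h^{-1}D'=D$. Let $\mathcal E$ consist of the $h$ such that $Y'$ is the union of $h[Y]$ and the substructure of $D'$ generated by $h[Y]\cap D'$. Every morphism factors through this union. Orthogonality holds, and morphisms in $\mathcal E$ are epic, because preimages of substructures and equalizers are substructures. Lem. 5.3 bounds the quotients of an object, and gives colimits by the adjoint functor theorem. So $\mathcal P'$ is a base.

Take $G:=(\{x,\bot\},\{\bot\})$. Then $\operatorname{pt}(Y,D)=Y$, and the counits are surjective, hence in $\mathcal E$.

The objects $(Y,\{\bot\})$ are closed under products, and the morphisms out of them are all the pointed maps. Over pointed sets, $\Lambda$ has an initial representation by Cor. 3.12(1). Equipped with $D=\{\bot\}$, it is therefore initial over $\mathcal P'$.

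Finally, let $D_1$ be the free object of $\mathcal P$ on $x$. The morphism $j:G\to(D_1,D_1)$ lies in $\mathcal E$, and a point of $(Y,D)$ extends along $j$ exactly when it lies in $D$. Consider the rule of shape $j$ given by the identity of $\operatorname{pt}\Theta$. Its models are the representations with $Y=D$ in every context, that is, the representations of $\Lambda$ over $\mathcal P$. By part 1, none of them is initial. ∎

## 6. Conclusions & Future Work

Over a concrete base, the existence of initial models for all countable 2–signatures is decided by the lambda calculus without rules. For larger signatures one adds unary constructors, and each cardinality gives a strictly stronger condition. For general contexts and arities, Prop. 3.9 gives an exact criterion for each 2–signature. When the arities preserve quotients, Thm. 3.11 reduces existence to a first–order question.

The codomains of our rules are classic, as in Ahrens's theorem. As in his setting, substitution is a morphism of the base in the term substituted into, but not necessarily in the terms substituted. It would be useful to compare the initial models obtained here with those for enriched substitution, for instance over topological spaces. We have not treated dependent types. The proofs use choice and have not been formalized in a proof assistant.
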